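\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Affine approximation and property (V*)]{Affine Approximation and Property (V*) in Finite Nagata Dimension: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung, Petitjean, Proch\'azka and Quilis proved that Lipschitz maps on a separable metric space of Nagata dimension $d$ can be uniformly approximated by maps that are affine in an atlas modeled on $\R^d$, and that the Lipschitz-free space over any space of finite Nagata dimension has Pe\l czy\'nski's property~(V*). We give short, self-contained proofs of both theorems, with a better constant in the first. The tools are a partition of unity, the Hahn--Banach theorem, the parallelogram law and Bourgain's products of cutoff functions.
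\end{abstract}

\maketitle

\section*{Introduction}

Approximating Lipschitz functions by more regular ones is a basic way to study the Lipschitz-free space $\F(M)$ over a metric space $M$. Motivated by Cheeger's differentiable structures, Jung, Petitjean, Proch\'azka and Quilis~\cite{JPPQ} introduced maps that are affine with respect to an atlas, and showed that such maps are plentiful when $M$ has finite Nagata dimension. We prove their approximation theorem in the following form. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{maintheorem}\label{thmA}
Let $M$ be a separable metric space of Nagata dimension at most $d$, and let
\[
K=19\,\bigl(1+\gamma_d(M)\bigr)(d+1)^{3/2}.
\]
For every $\ep>0$ there is an open atlas $\U$ of $M$, modeled on $(\R^d,\|\cdot\|_2)$, with the following property. For each $1$-Lipschitz map $f$ from $M$ to a Banach space $Y$, there is a $K$-Lipschitz map $g\colon M\to Y$, affine with respect to $\U$, such that $\|f-g\|_\infty<\ep$ and $\|g\|_\U\le K$.
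\end{maintheorem}

This improves the bound $O(\gamma_d(M)d^{7/2})$ of~\cite{JPPQ}; see Remark~\ref{rem:constants}. The original proof passes through padded random partitions, separating random partitions and stochastic almost retractions. We use instead the partition of unity attached to a Nagata cover, whose members also serve as coordinates. The underlying map into the nerve of the cover is standard; see \cite[Section~5]{LS} and \cite[Proposition~6.1]{BWY}.

The second theorem lies deeper. Bourgain~\cite{Bou83,Bou84} devised a construction of weakly unconditionally Cauchy series which shows that the dual of $\mathcal C^1([0,1]^n)$ has property~(V*). Kochanek and Perneck\'a~\cite{KP} carried it over to free spaces over compact subsets of superreflexive spaces, and Aliaga, Perneck\'a and Quero~\cite{APQ} to free spaces over Carnot groups. The second main result of~\cite{JPPQ} continues this line of work.

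\begin{maintheorem}\label{thmB}
For every metric space $M$ of finite Nagata dimension, $\F(M)$ has property~\emph{(V*)}.
\end{maintheorem}

The proof in~\cite{JPPQ}, the only one we know of, first reduces to compact $M$ by means of the Naor--Silberman extension theorem and results of~\cite{APQ}. It then embeds $M$ in a compact geodesic space of finite Nagata dimension and builds continuous upper gradients there. Finally it runs Bourgain's construction along geodesics, with a quantitative form of James's theorem on superreflexivity at every stage.

Our proof uses none of these auxiliary results and takes place on $M$ itself. We fix a weak$^*$ cluster point of a $V^*$-set and represent it by a mean on pairs of points, as in de Leeuw~\cite{dL}. This mean defines an energy on Lipschitz functions. By the parallelogram law, differences of almost minimizers have small discrete gradients on average, which is what Bourgain's construction requires. Curves are unnecessary for a simple reason: the construction works at a decreasing sequence of scales, and a given distance falls between two consecutive scales at most once.

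The products of cutoff functions are Bourgain's idea, and we use them in the telescoping form found in~\cite[Section~6]{JPPQ}. For abstract versions of his method in subspaces of $C(K)$, see~\cite{Sac}. Limits of uniformly convex discrete energies were used in~\cite{ACD,AHM} to prove that metric Sobolev spaces are reflexive. The gliding hump arguments that deal with noncompact $M$ are of a kind that goes back to Kalton~\cite{Kal}; compare \cite[Theorem~2.7]{APQ}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Banach spaces are real, and $(M,\rho)$ is a metric space with at least two points and a base point $0$. We write $\Lip(f)$ for the Lipschitz constant of a map $f$, and $\Lip(M)$ for the space of real Lipschitz functions on $M$. On the set $\widetilde M=\{(x,y)\in M^2:x\ne y\}$ we consider the difference quotients
\[
Df(x,y)=\frac{f(x)-f(y)}{\rho(x,y)}.
\]
They obey the product rule
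\begin{equation}\label{eq:product}
D(\pi f)(x,y)=\pi(x)\,Df(x,y)+f(y)\,D\pi(x,y).
\end{equation}

\subsection{Nagata dimension and atlases}
Let $\gamma_d(M)$ be the infimum of the numbers $\gamma>0$ with the following property: for each $s>0$, there is a cover of $M$ by sets of diameter at most $\gamma s$ such that no set of diameter less than $s$ meets more than $d+1$ of them. The \emph{Nagata dimension} of $M$ is the least integer $d\geq0$ with $\gamma_d(M)<\infty$.

Following~\cite{JPPQ}, an \emph{open atlas modeled on} a Banach space $X$ is a countable family $\U=(U_a,\psi_a)_a$, where the open sets $U_a$ cover $M$ and the maps $\psi_a\colon U_a\to X_a$, with values in closed subspaces $X_a\subset X$, are uniformly Lipschitz. A map $g\colon M\to Y$ is \emph{affine with respect to} $\U$ if for each $a$ there is a unique bounded linear operator $A_a\colon X_a\to Y$ with
\[
g(x)-g(y)=A_a\bigl(\psi_a(x)-\psi_a(y)\bigr)\qquad(x,y\in U_a).
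\]
The inequality $\|g\|_\U\le K$ means that $\Lip(\psi_a)\|A_a\|\le K$ for all $a$.

\subsection{Lipschitz-free spaces and property (V*)}
The functions in $\Lip(M)$ that vanish at $0$ form a Banach space $\Lip_0(M)$ under the norm $\Lip(\cdot)$. The \emph{free space} $\F(M)$ is the closed span of the evaluations $\delta(x)$ in $\Lip_0(M)^*$, and $\F(M)^*=\Lip_0(M)$. We extend each functional on $\Lip_0(M)$ to $\Lip(M)$ by letting it vanish on constants. By density of the span of the evaluations, for any net $(f_\alpha)$ and any $\mu\in\F(M)$,
\begin{equation}\label{eq:pointwise}
\sup_\alpha\Lip(f_\alpha)<\infty,\quad f_\alpha\to f\text{ pointwise}
\quad\Longrightarrow\quad\langle f_\alpha,\mu\rangle\to\langle f,\mu\rangle .
\end{equation}

A series in a Banach space is \emph{weakly unconditionally Cauchy} (WUC) if the finite sums of its terms, taken with arbitrary signs, form a bounded set. A subset $\Gamma$ of a Banach space $X$ is a \emph{$V^*$-set} if $\sup_{\mu\in\Gamma}|\langle h_n,\mu\rangle|\to0$ for every WUC series $\sum h_n$ in $X^*$. Testing against absolutely convergent series shows that $V^*$-sets are bounded. The space $X$ has \emph{property~(V*)} if all its $V^*$-sets are relatively weakly compact.

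If functions $h_n\in\Lip(M)$ satisfy
\begin{equation}\label{eq:wuc}
\sup_{(x,y)\in\widetilde M}\ \sum_n|Dh_n(x,y)|<\infty,
\end{equation}
then $\sum(h_n-h_n(0))$ is WUC, so $h_n\to0$ uniformly on every $V^*$-set in $\F(M)$. Note that \eqref{eq:wuc} holds if the $h_n$ are uniformly Lipschitz and the sets $\{h_n\ne0\}$ are pairwise disjoint.

\section{Affine approximation in spaces of finite Nagata dimension}

From now on $M$ has Nagata dimension at most $d$, and
\[
N=d+1,\qquad\gamma=1+\gamma_d(M),\qquad K=19\gamma N^{3/2}.
\]

\subsection{A partition of unity and a discrete gradient}
Fix $t>0$. Applying the definition with $s=6t$, choose a cover $(C_i)_{i\in I}$ of $M$ by nonempty sets of diameter at most $6\gamma t$, and pick $z_i\in C_i$. Put $I(x)=\{i:\rho(x,C_i)<3t\}$. A finite subset of an open ball of radius $3t$ has diameter less than $6t$, so
\begin{equation}\label{eq:cover}
|I(x)|\le N\qquad\text{and}\qquad\rho(x,z_i)\le9\gamma t\quad\text{for }i\in I(x).
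\end{equation}
Define
\[
w_i=\Bigl(1-\frac{\rho(\cdot,C_i)}{t}\Bigr)_+,\qquad
\varphi_i=\frac{w_i}{\sum_jw_j},\qquad
\theta_i=\min\Bigl\{1,\Bigl(3-\frac{\rho(\cdot,C_i)}{t}\Bigr)_+\Bigr\}.
\]
Here $\sum_jw_j\ge1$, and all three functions vanish at $x$ unless $i\in I(x)$. For a map $f$ from $M$ to a Banach space, set
\[
T_tf(x)=\sum_i\varphi_i(x)f(z_i).
\]
For real-valued $f$ we also define the \emph{discrete gradient}
\[
G_tf(x)=\frac{2N}{t}\Bigl(\theta_i(x)\bigl(f(z_i)-f(x)\bigr)\Bigr)_{i\in I}\in\ell_2(I).
\]
Both $T_t$ and $G_t$ are linear. We write $|G_tf|$ for the function $x\mapsto\|G_tf(x)\|_2$.

\begin{lemma}\label{lem:partition}
Let $f$ be a $1$-Lipschitz map from $M$ to a Banach space.
\begin{enumerate}[(a)]
\item The map $\varphi=(\varphi_i)_{i\in I}\colon M\to\ell_1(I)$ is $(2N/t)$-Lipschitz.
\item $\|T_tf-f\|_\infty\le Kt$ and $\Lip(T_tf)\le K$.
\item If $f$ is real-valued, then $|G_tf|$ is a Lipschitz function bounded by $K$, and
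\[
|D(T_tf)(x,y)|\le|G_tf|(x)\qquad\text{whenever }0<\rho(x,y)\le t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cover}, $\|T_tf-f\|_\infty\le9\gamma t$. Hence, if $\rho(x,y)>t$, then
\[
\|T_tf(x)-T_tf(y)\|\le19\gamma\,\rho(x,y)\quad\text{and}\quad\|\varphi(x)-\varphi(y)\|_1\le2\le\frac2t\rho(x,y).
\]

Now let $\rho(x,y)\le t$. If $w_i(x)$ or $w_i(y)$ is nonzero, then $\rho(x,C_i)<2t$, so $i\in I(x)$ and $\theta_i(x)=1$. The inequality $\bigl\|\frac u{\|u\|}-\frac v{\|v\|}\bigr\|\le\frac{2\|u-v\|}{\|u\|}$, valid in every normed space, gives
\[
\|\varphi(x)-\varphi(y)\|_1\le2\sum_{i\in I(x)}|w_i(x)-w_i(y)|\le\frac{2N}t\rho(x,y),
\]
which proves (a). Since $\sum_i\varphi_i=1$, we also have
\[
T_tf(x)-T_tf(y)=\sum_{i\in I(x)}\bigl(\varphi_i(x)-\varphi_i(y)\bigr)\,\theta_i(x)\bigl(f(z_i)-f(x)\bigr).
\]
By (a) and \eqref{eq:cover}, this has norm at most $18\gamma N\rho(x,y)$, which completes (b). The same identity and (a) give the displayed inequality in (c).

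Finally, $|G_tf|\le18\gamma N^{3/2}$ by \eqref{eq:cover}. Each function $\theta_i\cdot(f(z_i)-f)$ is $(1+9\gamma)$-Lipschitz: apply \eqref{eq:product} and \eqref{eq:cover}, assuming by symmetry that $\theta_i(y)\ne0$. As $G_tf(x)-G_tf(y)$ has at most $2N$ nonzero coordinates, $G_tf$ is Lipschitz, and so is its norm.
\end{proof}

\subsection{From the partition of unity to an atlas}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $t<\ep/K$. For $a$ in a countable dense subset of $M$, let $U_a$ be the open ball with center $a$ and radius $t$. On $U_a$ we have $\varphi_i=0$ for all $i\notin I(a)$. Therefore
\[
\psi_a(x)=\bigl(\varphi_i(x)-\varphi_i(a)\bigr)_{i\in I(a)}\qquad(x\in U_a)
\]
takes values in $\{v\in\ell_2(I(a)):\sum_iv_i=0\}$, a Euclidean space of dimension at most $d$. Identify the span $X_a$ of $\psi_a(U_a)$ isometrically with a subspace of $(\R^d,\|\cdot\|_2)$. Lemma~\ref{lem:partition}(a) gives $\Lip(\psi_a)\le2N/t$, so $\U=(U_a,\psi_a)_a$ is an open atlas.

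Given a $1$-Lipschitz map $f\colon M\to Y$, let $g=T_tf$ and
\[
A_av=\sum_{i\in I(a)}v_i\bigl(f(z_i)-f(a)\bigr)\qquad(v\in X_a).
\]
Then $g(x)-g(y)=A_a(\psi_a(x)-\psi_a(y))$ for $x,y\in U_a$. This identity determines $A_a$ on $X_a$, because $\psi_a(a)=0$. By \eqref{eq:cover}, $\|A_a\|\le9\gamma t\sqrt N$, whence $\|g\|_\U\le K$. The remaining assertions are Lemma~\ref{lem:partition}(b).
\end{proof}

\begin{remark}\label{rem:constants}
If $M$ has Nagata dimension exactly $d\ge1$, then $\gamma_d(M)\ge1/N$. Thus $K=O(\gamma_d(M)d^{5/2})$ even when $\gamma_d(M)<1$. Indeed, suppose that $\gamma_d(M)<c<1/N$, choose $\eta>0$ with $N(c+\eta)<1$, and fix $s>0$. Consider finite chains of points with steps at most $\eta s$. A chain of diameter less than $s$ is covered by $N$ sets of diameter at most $cs$, so its diameter is at most $Ncs+(N-1)\eta s$. It therefore still has diameter less than $s$ after one more step. By induction all chains have diameter less than $s$, and the covers by chain components show that $M$ has Nagata dimension $0$.
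\end{remark}

\section{Property (V*) in Lipschitz-free spaces}

In this section $M$ need not be separable. Fix a $V^*$-set $\Gamma$ in the unit ball of $\F(M)$, and a point $\Lambda$ of its weak$^*$ closure in $\F(M)^{**}=\Lip_0(M)^*$. By the Banach--Alaoglu theorem, Theorem~\ref{thmB} will follow once we show that $\Lambda\in\F(M)$.

\subsection{Uniformly small functions}
The following proposition is the main step.

\begin{proposition}\label{prop:small}
If $(h_k)\subset\Lip(M)$ satisfies $\sup_k\Lip(h_k)<\infty$ and $\|h_k\|_\infty\to0$, then $\Lambda(h_k)\to0$.
\end{proposition}

\begin{proof}
Suppose not. Rescaling and changing signs, we find $\xi>0$ such that the decreasing convex sets
\[
S_k=\bigl\{f\in\Lip(M):\Lip(f)\le\tfrac12,\ \|f\|_\infty\le\tfrac1k,\ \Lambda(f)\ge2\xi\bigr\}
\]
are all nonempty. We shall build a sequence that satisfies \eqref{eq:wuc} but does not tend to zero uniformly on $\Gamma$.

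\medskip
\textbf{Step 1. A mean representing $\Lambda$.}
We have $\Lambda(f)\le\Lip(f)=\sup Df$ for every $f\in\Lip(M)$. By the Hahn--Banach theorem there is a linear functional $\E$ on $\ell_\infty(\widetilde M)$ such that $\E(Df)=\Lambda(f)$ for all $f$, and $\E(F)\le\sup F$ for all $F$. Thus $\E$ is positive and $\E(1)=1$, and consequently $\E(F)^2\le\E(F^2)$. We regard a bounded function on $M$ as a function on $\widetilde M$ of the first variable. By \eqref{eq:product}, for every Lipschitz $\pi\colon M\to[0,1]$,
\begin{equation}\label{eq:cutoff}
\Lambda(\pi f)\ge2\xi-\E(1-\pi)-\frac{\Lip(\pi)}k\qquad(f\in S_k).
\end{equation}

\medskip
\textbf{Step 2. Almost minimizers of the energy.}
Put
\[
Q_t(f)=\E\bigl(|G_tf|^2\bigr),\qquad Q(f)=\limsup_{t\to0}Q_t(f),\qquad m_k=\inf_{S_k}Q.
\]
The sequence $(m_k)$ is nondecreasing and bounded by $K^2$; call its limit $m$. Choose $f_k\in S_k$ with $Q(f_k)\le m+1/k$. The parallelogram law gives
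\[
Q_t(f_k-f_l)=2Q_t(f_k)+2Q_t(f_l)-4Q_t\Bigl(\frac{f_k+f_l}2\Bigr).
\]
For $l\ge k$ the midpoint lies in $S_k$. Letting $t\to0$ along a sequence that realizes the upper limit $Q\bigl(\frac{f_k+f_l}2\bigr)$, we obtain
\begin{equation}\label{eq:cauchy}
\liminf_{t\to0}Q_t(f_k-f_l)\le\eta_k:=4\Bigl(m+\frac1k-m_k\Bigr)\qquad(l\ge k).
\end{equation}
Note that $\eta_k\to0$.

\medskip
\textbf{Step 3. The inductive construction.}
Start with $t_0=1$ and $\pi_1\equiv1$. Suppose that we have $t_{n-1}>0$ and a Lipschitz function $\pi_n\colon M\to[0,1]$ with $\E(1-\pi_n)<\xi$. Let
\[
r_n=\frac{2^{-n}}{\Lip(\pi_n)+2/t_{n-1}}.
\]
Using \eqref{eq:cutoff}, fix $k$ so large that
\[
\Lambda(\pi_nf_k)>\xi,\qquad\frac2k<r_n,\qquad\E(1-\pi_n)+\sqrt{\eta_k}<\xi.
\]
Since $\Lambda$ is in the weak$^*$ closure of $\Gamma$, some $\mu_n\in\Gamma$ satisfies $\langle\pi_nf_k,\mu_n\rangle>\xi$.

As $l\to\infty$, the functions $\pi_nf_l$ tend to $0$ uniformly and have bounded Lipschitz constants. By \eqref{eq:pointwise} we can fix $l\ge k$ such that the $1$-Lipschitz function $f=f_k-f_l$ satisfies $\langle\pi_nf,\mu_n\rangle>\xi$. Also $\|f\|_\infty\le2/k<r_n$. Likewise, by Lemma~\ref{lem:partition}(b), $\pi_nT_tf\to\pi_nf$ uniformly and with bounded Lipschitz constants as $t\to0$. In view of \eqref{eq:cauchy}, there is therefore $t_n\in(0,t_{n-1})$ such that $u_n=T_{t_n}f$ satisfies
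\begin{equation}\label{eq:choice}
\langle\pi_nu_n,\mu_n\rangle>\xi,\qquad\|u_n\|_\infty\le r_n,\qquad\E(1-\pi_n)+\sqrt{Q_{t_n}(f)}<\xi.
\end{equation}
Set
\[
g_n=\frac{|G_{t_n}f|}{K},\qquad\pi_{n+1}=\pi_n(1-g_n).
\]
By Lemma~\ref{lem:partition}(c), these are Lipschitz functions with values in $[0,1]$. Since $\E(g_n)\le\sqrt{Q_{t_n}(f)}$, we have
\[
\E(1-\pi_{n+1})\le\E(1-\pi_n)+\E(g_n)<\xi,
\]
and the induction continues.

\medskip
\textbf{Step 4. Summation.}
Fix $(x,y)\in\widetilde M$. By \eqref{eq:product},
\[
|D(\pi_nu_n)(x,y)|\le\pi_n(x)|Du_n(x,y)|+r_n\Lip(\pi_n),
\]
while Lemma~\ref{lem:partition} and \eqref{eq:choice} give
\[
|Du_n(x,y)|\le
\begin{cases}
Kg_n(x)&\text{if }\rho(x,y)\le t_n,\\
K&\text{if }t_n<\rho(x,y)\le t_{n-1},\\
2r_n/t_{n-1}&\text{if }\rho(x,y)>t_{n-1}.
\end{cases}
\]
The middle case occurs for at most one $n$, and $\pi_ng_n=\pi_n-\pi_{n+1}$. Hence
\[
\sum_{n\ge1}|D(\pi_nu_n)(x,y)|\le K\sum_{n\ge1}\bigl(\pi_n(x)-\pi_{n+1}(x)\bigr)+K+\sum_{n\ge1}2^{-n}\le2K+1.
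\]
Thus $(\pi_nu_n)$ satisfies \eqref{eq:wuc}. Since $\langle\pi_nu_n,\mu_n\rangle>\xi$ for all $n$, the set $\Gamma$ is not a $V^*$-set, a contradiction.
\end{proof}

\subsection{Assembling the argument}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $B$ be the unit ball of $\Lip_0(M)$. For $R>0$ put $\chi_R=\min\{1,(2-\rho(\cdot,0)/R)_+\}$. If $f\in B$, then $\|\chi_Rf\|_\infty\le2R$, and $\Lip(\chi_Rf)\le3$ by \eqref{eq:product}. Define bounded functionals on $\Lip_0(M)$ by
\[
\Lambda_R(f)=\Lambda(\chi_Rf),\qquad\Lambda_{R,t}(f)=\Lambda\bigl(T_t(\chi_Rf)\bigr).
\]
As $\F(M)$ is norm closed in $\Lip_0(M)^*$, the next three steps show that $\Lambda\in\F(M)$.

\medskip
\textbf{Step 1. $\Lambda_{R,t}\in\F(M)$.}
Let $(\varphi_i)_{i\in I}$ be the partition of unity at scale $t$, and let $\ep>0$. There is a finite set $J\subset I$ such that
\[
\sum_{i\notin J}|\langle\varphi_i,\mu\rangle|\le\ep\qquad\text{for all }\mu\in\Gamma.
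\]
Otherwise we could choose pairwise disjoint finite sets $J_n\subset I$, elements $\mu_n\in\Gamma$ and functions $h_n=\sum_{i\in J_n}\pm\varphi_i$ with $\langle h_n,\mu_n\rangle>\ep$. This is impossible, because $(h_n)$ satisfies \eqref{eq:wuc} by Lemma~\ref{lem:partition}(a).

Applying \eqref{eq:pointwise} to finite partial sums, which are uniformly Lipschitz by the same lemma, we get
\[
\Bigl|\Bigl\langle\sum_{i\notin J}\chi_R(z_i)f(z_i)\varphi_i,\ \mu\Bigr\rangle\Bigr|\le2R\ep\qquad(f\in B,\ \mu\in\Gamma).
\]
The same bound then holds with $\Lambda$ in place of $\mu$. Hence $\Lambda_{R,t}$ is within $2R\ep$ of $\sum_{i\in J}\Lambda(\varphi_i)\chi_R(z_i)\delta(z_i)\in\F(M)$.

\medskip
\textbf{Step 2. $\|\Lambda_R-\Lambda_{R,t}\|\to0$ as $t\to0$.}
Let $t_k\to0$ and $f_k\in B$ be arbitrary. By Lemma~\ref{lem:partition}(b), the functions $h_k=\chi_Rf_k-T_{t_k}(\chi_Rf_k)$ satisfy $\Lip(h_k)\le3+3K$ and $\|h_k\|_\infty\le3Kt_k$. Proposition~\ref{prop:small} gives $(\Lambda_R-\Lambda_{R,t_k})(f_k)=\Lambda(h_k)\to0$.

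\medskip
\textbf{Step 3. $\|\Lambda-\Lambda_R\|\to0$ as $R\to\infty$.}
If not, there is $\ep>0$ such that for arbitrarily large $R$ we can find $f\in B$ and $\mu\in\Gamma$ with $\langle(1-\chi_R)f,\mu\rangle>\ep$. By \eqref{eq:pointwise}, for some $R'>R$ the function $h=(\chi_{R'}-\chi_R)f$ still satisfies $\langle h,\mu\rangle>\ep$. It is $6$-Lipschitz and vanishes outside $\{x:R<\rho(x,0)<2R'\}$. Repeating this with the next $R$ larger than $2R'$, and so on, we obtain $6$-Lipschitz functions $h_n$ with the sets $\{h_n\ne0\}$ pairwise disjoint, and $\mu_n\in\Gamma$ with $\langle h_n,\mu_n\rangle>\ep$. As $(h_n)$ satisfies \eqref{eq:wuc} and $\Gamma$ is a $V^*$-set, this is impossible.
\end{proof}

\end{document}
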